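# A global maximum principle for path-dependent stochastic systems with control delay through an arbitrary measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stochastic maximum principle for path-dependent equations with an arbitrary control set. The control enters the drift, the diffusion and the cost with a delay given by an arbitrary finite measure. The atoms of this measure contribute a nonlinear Hamiltonian with Peng's second-order term. The non-atomic part contributes only a linear term, even if it is singular. The condition holds in an integral form that is strictly stronger than the pointwise form, already for a single delay. Expectation constraints are allowed, and the first-order version covers dependence on the maximum of the path.

## 1. Known results and what is new

Guatteri and Masiero [1] proved a maximum principle for equations whose coefficients and costs depend on past states and controls through integrals against finite measures. Their control set $U$ is convex, and they point out that dependence on the supremum of the path is not covered.

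Later work treats path-dependent evolution equations (Liu, Song and Wang [2]), infinite delay (Cheng [3]), jumps (Liu and Wang [4]), and kernels and noisy memory (Li and Shi [5]). All of these assume that $U$ is convex.

For arbitrary $U$ and controlled diffusion, the undelayed result is due to Peng [6]. With delay, the closest results are the following.

- Meng, Shi, Wang and Zhang [7] allow dependence on $x(t)$, $x(t-d)$, an exponential moving average of $x$, $u(t)$ and $u(t-d)$. A spike variation gives them a condition that is pointwise in time.
- Guatteri and Masiero [8] allow state delay through general measures. They remark that their technique could also handle control delay, but their equation has none.
- Mean-field and forward-backward variants appear in [9, 10].

For deterministic systems, concentrated and distributed control delays are treated in [11]. Boccia and Vinter [12], building on Warga and Zhu [13], obtain an integral Weierstrass condition for finitely many incommensurate delays.

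This paper contains the main theorem of [1] as a special case. To my knowledge, the following points are new.

1. **The control set and the control delay are both arbitrary.** The delay measure may have infinitely many incommensurate atoms and a singular continuous part, and it may act in the diffusion.
2. **The condition is integral.** It implies the pointwise condition, and it is strictly stronger even within the model of [7] (Example 1).
3. **The second-order principle holds for general functionals of the path**, with random coefficients and finitely many expectation constraints. Differentiability is needed only along the optimal pair.
4. **The first-order principle covers running maxima** of nondegenerate components. Without constraints, it also covers nonsmooth terminal costs, including the supremum cost excluded in [1], with no nondegeneracy assumption.

We work in finite dimensions with Brownian noise. We do not treat recursive or mean-field costs, or running maxima at second order.

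The proof replaces spikes by periodic switching between controls. The frequency is chosen to resonate with all the atoms of the delay and, at the same time, to be averaged out by its non-atomic part (Lemma 5). This combines simultaneous Diophantine approximation, as in [12, 13], with Wiener's theorem on continuous measures.

## 2. Setting and main theorem

Let $W$ be the coordinate process on $m$-dimensional Wiener space $\Omega$, with augmented filtration $(\mathcal F_t)$, and put $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $\mathcal C=C([0,T];\mathbb R^n)$, $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\|x\|=\|x\|_T$.

We write $\mathbb H^k$ for the progressive processes with $E(\int_0^T|f|^2dt)^{k/2}<\infty$, and $\mathbb S^k$ for the càdlàg adapted processes with $E\|Z\|^k<\infty$. For processes, "a.e." refers to $dt\otimes d\mathbb P$.

### The problem

Let $U\subset\mathbb R^{n_1}$ be any nonempty set. The class $\mathcal U$ consists of the $U$-valued $u\in\mathbb H^2$, extended to $[-d,0)$ by a fixed deterministic square-integrable history $\eta$.

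Let $\mu,\nu$ be finite positive measures on $[0,d]$, with $\mu$ purely atomic. Let $\phi(t,r,w)\in\mathbb R^{n_2}$ be Borel, with $|\phi|\le L(1+|w|)$. Define the $\mathbb H^2$ processes
$$
a^u(t)=\int\phi(t,r,u(t-r))\,\mu(dr),\qquad c^u(t)=\int\phi(t,r,u(t-r))\,\nu(dr).\tag{1}
$$
Throughout, we assume one of the following.

- **(M1)** $\nu$ has no atoms.
- **(M2)** $\mu=0$, $U$ is convex, and $\phi$ is affine in $w$.

Condition (M1) does not restrict the delay. Given finitely many signed measures $\pi_i$, put $\pi=\sum|\pi_i|$ and $\phi=(\frac{d\pi_i}{d\pi}(r)\,w)_i$, and split $\pi=\mu+\nu$ into its atomic and non-atomic parts. The integrals $\int u(t-r)\pi_i(dr)$ are then the components of $a^u+c^u$. If $U$ is convex, one may instead take $\nu=\pi$ and use (M2).

The state and the vector cost are
$$
\begin{aligned}
dX^u&=b(t,X^u,a^u(t),c^u(t))\,dt+\sigma(t,X^u,a^u(t),c^u(t))\,dW,\qquad X^u(0)=x_0,\\
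J(u)&=(J_0(u),J'(u))=E\Big[h(X^u)+\int_0^Tl(t,X^u,a^u(t),c^u(t))\,dt\Big]\in\mathbb R\times\mathbb R^{n_3}.
\end{aligned}\tag{2}
$$
We minimize $J_0$ over $\mathcal U$ subject to $J'(u)\in\mathcal Z$, where $\mathcal Z$ is convex. The unconstrained problem is the case $n_3=0$.

The state argument of each coefficient is a path in $\mathcal C$. A continuous state history $\xi$ with $\xi(0)=x_0$ is included by extending $x\in\mathcal C$ as $\xi(s)+x(0)-x_0$ for $s<0$. The variable $a$ need only range over a set containing all absolutely convergent sums $\sum_r\mu\{r\}\phi(t,r,w_r)$ with $w_r\in U\cup\operatorname{range}\eta$.

**(A)** The maps $b,\sigma,l$ are progressive in $(t,\omega)$ and continuous in $a$, and $h$ is $\mathcal F_T$-measurable in $\omega$. There are $\kappa\in\mathbb H^2$ with $\kappa\ge1$, and $\kappa_T\in L^2$, such that the following bounds hold. Here $\varphi=b,\sigma$ and $\varrho=\|x-x'\|_t+|c-c'|$.
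$$
\begin{aligned}
&|\varphi(t,x,a,c)-\varphi(t,x',a,c')|\le L\varrho,\\
&|l(t,x,a,c)-l(t,x',a,c')|\le L(\kappa+|a|+\|x\|+\|x'\|+|c|+|c'|)\varrho,\\
&|h(x)-h(x')|\le L(\kappa_T+\|x\|+\|x'\|)\|x-x'\|,\\
&|\varphi(t,0,a,0)|^2+|l(t,0,a,0)|\le L(\kappa+|a|)^2,\qquad |h(0)|\le\kappa_T^2.
\end{aligned}
$$
Then (2) has a unique solution in $\mathbb S^2$. We often use the following standard consequence of the Burkholder and Gronwall inequalities, for $k\ge2$.

**(S)** If $X$ solves a stochastic integral equation with non-anticipative Lipschitz coefficients, and $\hat X$ solves it up to an additive term $G\in\mathbb S^k$, then $\|X-\hat X\|_{\mathbb S^k}\le C\|G\|_{\mathbb S^k}$.

### Differentiability along one trajectory

Fix $\bar u\in\mathcal U$, with associated processes $\bar X,\bar a,\bar c$.

**(D1)** For $\varphi=b,\sigma,l$ and a.e. $(t,\omega)$, the map $(x,c)\mapsto\varphi(t,x,\bar a(t),c)$ has a linear Gâteaux derivative $(\varphi_x(t),\varphi_c(t))$ at $(\bar X,\bar c(t))$. Almost surely, $h$ has a linear Gâteaux derivative $h_x$ at $\bar X$.

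Put
$$
R_\varphi(y,z)=\varphi(t,\bar X+y,\bar a,\bar c+z)-\varphi(t,\bar X,\bar a,\bar c)-\varphi_xy-\varphi_cz,
$$
and define $R_h(y)$ likewise. The data are locally Lipschitz, so (D1) gives $R_\varphi(\varepsilon y_\varepsilon,\varepsilon z_\varepsilon)=o(\varepsilon)$ whenever $(y_\varepsilon,z_\varepsilon)$ converges.

**(D2)** Condition (D1) holds. For $\varphi=b,\sigma,l,h$, almost everywhere, $|R_\varphi(y,0)|\le L\|y\|^2$ for all $y$, and there is a symmetric bilinear map $\varphi_{xx}$ on $\mathcal C$ such that
$$
\varepsilon^{-1}R_\varphi(\sqrt\varepsilon\,y_\varepsilon,\varepsilon z_\varepsilon)\to\tfrac12\varphi_{xx}(y,y)\quad\text{whenever }\varepsilon\downarrow0,\ (y_\varepsilon,z_\varepsilon)\to(y,z).
$$

The maps $\varphi_{xx}$ are then measurable and uniformly bounded. For example, (D2) holds if the data have bounded second Fréchet derivatives in $x$, and $c$-derivatives that are continuous in $(x,c)$.

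### Adjoint processes

For $\lambda=(\lambda_0,\lambda')\in\mathbb R^{1+n_3}$ and $p,q\in\mathbb H^2$, set
$$
H(t,x,a,c)=\lambda\cdot l+p(t)\cdot b+q(t)\cdot\sigma,\qquad \Gamma=\lambda\cdot h_x+\int_0^TH_x(t)\,dt.
$$
Thus $\Gamma$ is a random element of $\mathcal C^*$, that is, a random vector measure on $[0,T]$. Let $\Gamma^*$ be the dual predictable projection of $t\mapsto\Gamma([0,t])$. The first adjoint equation is
$$
p(t)=\Gamma^*(T)-\Gamma^*(t)-\int_t^Tq\,dW.\tag{3}
$$
It has a unique solution by Lemma 3.

Suppose, for instance, that $H$ depends on $x$ through $\int x(t-r)\pi(dr)$, with gradient $H'(t)$ in that variable. By Fubini, its contribution to $d\Gamma^*$ on $(0,T]$ is $E_t\int_{[0,T-t]}H'(t+r)\pi(dr)\,dt$. So in the model of [1], equation (3) is their anticipated backward equation, with the usual sign for the martingale term.

The derivatives $b_x(t),\sigma_x(t)$ are measures on $[0,t]$, so they act on càdlàg paths. For $G\in\mathbb S^k$, let $Y=\mathcal SG$ solve
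$$
Y=G+\int_0^\cdot b_x(t)Y\,dt+\int_0^\cdot\sigma_x(t)Y\,dW.\tag{4}
$$
The operator $\mathcal S$ is bounded on $\mathbb S^k$. Let $\Phi^s=\mathcal S(1_{[s,T]}I)$ be the response to a unit jump at time $s$.

Under (D2), put $Q=\lambda\cdot h_{xx}+\int_0^TH_{xx}(t)\,dt$. We extend this bilinear form to càdlàg paths by Arens' iterated limit:
$$
Q(x,y)=\lim_i\lim_kQ(x^{(i)},y^{(k)}),\qquad x^{(i)}(t)=i\int_t^{t+1/i}x(s\wedge T)\,ds.
$$
Each limit exists because a bounded linear functional on $\mathcal C$ is a measure, and $x^{(i)}\to x$ boundedly and pointwise. The extension is bilinear and has the same norm. Following the flow representation used in [14], define the second adjoint process by
$$
P(s)=E_s\Pi(s),\qquad \Pi(s)_{ik}=Q(\Phi^se_i,\Phi^se_k).\tag{5}
$$

### The result

For $\varphi=b,\sigma,H$, write
$$
\delta\varphi(t,a)=\varphi(t,\bar X,a,\bar c(t))-\varphi(t,\bar X,\bar a(t),\bar c(t)),\qquad \delta^v\varphi(t)=\delta\varphi(t,a^v(t)).
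$$
There are two cases, each with a class $\mathcal V$ of comparison controls.

- **Case I (first order).** Assume (D1). Put $\mathcal V=\{v\in\mathcal U:\delta^v\sigma=0\}$ and $P=0$.
- **Case II (second order).** Assume (D2). Put $\mathcal V=\{v\in\mathcal U:\delta^vb,\ \delta^v\sigma,\ c^v-\bar c\in\mathbb H^4\}$.

In Case I, $\mathcal V=\mathcal U$ if $\sigma$ does not depend on $a$. This still allows the diffusion to be controlled through $c$.

In Case II, $\mathcal V\supset\mathcal U\cap\mathbb H^4$ if $\bar u,\kappa\in\mathbb H^4$. Also, $\mathcal V=\mathcal U$ if $\nu=0$ and $b,\sigma$ are bounded at $x=0$, as assumed in [7, 8].

Finally, set
$$
\mathcal H(t,a)=\delta H(t,a)+\tfrac12\operatorname{tr}\big(\delta\sigma(t,a)^\top P(t)\,\delta\sigma(t,a)\big).
$$

**Theorem 1.** *Assume (A) and either (M1) or (M2), and let $\bar u$ be optimal. In each of Cases I and II there is $\lambda\ne0$, with $\lambda_0\ge0$ and $\lambda'\cdot(z-J'(\bar u))\le0$ for all $z\in\mathcal Z$, such that*
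$$
D_\lambda(v):=E\int_0^T\Big[\mathcal H(t,a^v(t))+H_c(t)\big(c^v(t)-\bar c(t)\big)\Big]dt\ \ge\ 0\qquad\text{for all }v\in\mathcal V.\tag{6}
$$
*Without constraints, one can take $\lambda=1$.*

**Corollary 2 (pointwise form).** *Assume in addition one of the following.*

1. *The measure $\mu$ has finitely many atoms, and $\mathcal V=\mathcal U$.*
2. *The maps $b,\sigma$ are uniformly Lipschitz in $a$, and $|l(t,x,a,c)-l(t,x,a',c)|\le L(\kappa+\|x\|+|c|+|a|+|a'|)|a-a'|$. In Case I, $\sigma$ does not depend on $a$.*

*For $w\in U$, put $\psi(t,r)=\phi(t+r,r,w)-\phi(t+r,r,\bar u(t))$. Then, almost everywhere,*
$$
E_t\Big[\sum_{r\le T-t}\mathcal H\big(t+r,\ \bar a(t+r)+\mu\{r\}\psi(t,r)\big)+\int_{[0,T-t]}H_c(t+r)\psi(t,r)\,\nu(dr)\Big]\ge0,\tag{7}
$$
*where the sum runs over the atoms of $\mu$.*

The main theorem of [1] is (7) in Case I under (M2), without constraints, for data depending on finitely many linear functionals of the path.

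Sections 3–5 do not use the optimality of $\bar u$.

## 3. Two duality identities

Let $B$ be a Brownian motion on a second probability space. On the product space we use the joint filtration of $(W,B)$. The operator $\mathcal S$ is defined there too.

**Lemma 3.** *Under (D1), equation (3) has a unique solution $(p,q)\in\mathbb H^2\times\mathbb H^2$, and this solution is linear in $\lambda$. If $Z=\int_0^\cdot\beta\,dt+\int_0^\cdot\gamma\,dW+\int_0^\cdot\gamma'dB$ has $\mathbb H^2$ integrands, then*
$$
E[\Gamma Z]=E\int_0^T(p\cdot\beta+q\cdot\gamma)\,dt.\tag{8}
$$

*Proof.* First omit $B$, and fix any $p,q\in\mathbb H^2$. By (A), the total variation of $\Gamma$ is in $L^2$. Hence so is that of $\Gamma^*$ [15, Ch. VI]. Martingale representation gives a unique pair with $p'(t)=\Gamma^*(T)-\Gamma^*(t)-\int_t^Tq'dW$. Since $Z$ is predictable, integration by parts yields
$$
E[\Gamma Z]=E\int_0^TZ\cdot d\Gamma^*=E\Big[\Gamma^*(T)\cdot Z(T)-\int_0^T\Gamma^*\cdot\beta\,dt\Big]=E\int_0^T(p'\cdot\beta+q'\cdot\gamma)\,dt.
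$$
Thus (3) is equivalent to (8) for all $(\beta,\gamma)$. This in turn reads
$$
\lambda\cdot E\Big[h_xZ+\int_0^Tl_xZ\,dt\Big]=E\int_0^T\big[p\cdot(\beta-b_xZ)+q\cdot(\gamma-\sigma_xZ)\big]dt.
$$
Because (4) is well posed, $(\beta,\gamma)\mapsto(\beta-b_xZ,\gamma-\sigma_xZ)$ is an isomorphism of $\mathbb H^2\times\mathbb H^2$. The left side is a bounded linear functional of $(\beta,\gamma)$. The Riesz theorem now gives existence, uniqueness and linearity.

For general $Z$, integrate out the $B$-coordinate. This removes the $dB$ integral and replaces $\beta,\gamma$ by their averages. Since $\Gamma,p,q$ do not depend on $B$, (8) follows. ∎

**Lemma 4.** *Under (D2), $P$ has a progressive version, and $|P|\le\Xi$ a.e. for some $\Xi\in L^2(\Omega)$. If $g\in\mathbb H^4$ is adapted to $W$ alone and $Y=\mathcal S(\int_0^\cdot g\,dB)$, then*
$$
E\,Q(Y,Y)=E\int_0^T\operatorname{tr}(g^\top Pg)\,dt.
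$$

*Proof.* We have
$$
\Phi^s-1_{[s,T]}I=\mathcal S\Big(\int_0^\cdot b_x1_{[s,T]}\,dt+\int_0^\cdot\sigma_x1_{[s,T]}\,dW\Big).
$$
This is a continuous process. By dominated convergence it depends left-continuously on $s$ in $\mathbb S^2$. Hence $\Pi$ has a jointly measurable version, and $P$ has a progressive one.

Applying the $\mathbb S^6$ bound for $\mathcal S$ to $1_A1_{[s,T]}I$, with $A\in\mathcal F_s$, gives $E_s\|\Phi^s\|^6\le C$. Also $\|Q\|\le C(1+\int_0^T(|p|+|q|)dt)\in L^2$. Hölder's inequality gives
$$
|P(s)|\le\Xi:=C\sup_t\big(E_t\|Q\|^{3/2}\big)^{2/3},
$$
and $\Xi\in L^2$ by Doob's inequality in $L^{4/3}$.

Let $G=\int_0^\cdot g\,dB$. For $\tau>0$ and $\vartheta\in[0,1)$, let $s_1<s_2<\cdots$ be the points of $\tau(\vartheta+\mathbb Z)$ in $(0,T]$. Put $s_0=0$ and $\xi_i=G(s_i)-G(s_{i-1})$. As $\tau\downarrow0$, we have $\sum_i1_{[s_i,T]}\xi_i\to G$ in $\mathbb S^4$, uniformly in $\vartheta$. Applying $\mathcal S$ and using uniqueness in (4), we get
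$$
Y^{\tau,\vartheta}:=\sum_i\Phi^{s_i}\xi_i\to Y
$$
in the same sense.

Given $W$, the $\xi_i$ are independent and centred, with covariances $\int_{s_{i-1}}^{s_i}gg^\top ds$. These covariances are $\mathcal F_{s_i}$-measurable. Therefore
$$
E\,Q(Y^{\tau,\vartheta},Y^{\tau,\vartheta})=\sum_iE\int_{s_{i-1}}^{s_i}\operatorname{tr}\big(g(s)^\top P(s_i)g(s)\big)ds.
$$
Set $P=0$ after $T$ and average over $\vartheta$. The right side becomes $E\int_0^T\operatorname{tr}(g^\top P_\tau g)\,ds$, where $P_\tau(s)=\tau^{-1}\int_s^{s+\tau}P(r)\,dr$. By Lebesgue's differentiation theorem, $P_\tau\to P$ a.e. Since $\Xi|g|^2$ is integrable, dominated convergence applies. The left side tends to $E\,Q(Y,Y)$ because $\|Q\|\in L^2$. ∎

## 4. Rapid switching with delayed controls

### Choice of frequencies

Let $\mathbb T=\mathbb R/\mathbb Z$. We use Wiener's theorem [16]: if $\pi$ is a finite complex measure on $\mathbb R$ without atoms, and $\hat\pi(N)=\int e^{-2\pi\mathrm iNr}\pi(dr)$, then $\int_{-R}^R|\hat\pi(N)|^2dN=o(R)$.

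**Lemma 5.** *Assume (M1). There are real numbers $N_j\ge j$ with the following property. For any arcs $I_j\subset\mathbb T$, put $\chi^j(t)=1_{I_j}(N_jt)$. Then, for every $f\in L^2(dt\otimes d\mathbb P\otimes d(\mu+\nu))$,*
$$
\int[\chi^j(t-r)-\chi^j(t)]f(t,r)\,\mu(dr)\to0,\qquad \int[\chi^j(t-r)-|I_j|]f(t,r)\,\nu(dr)\to0
$$
*in $L^2(dt\otimes d\mathbb P)$.*

*Proof.* Let $(r_i)$ be a sequence containing all atoms of $\mu$, and let $(g_i)$ be dense in $L^1(\nu)$. We find $N_j\ge j$ such that
$$
\operatorname{dist}(N_jr_i,\mathbb Z)\le\frac1j,\qquad |\widehat{g_i\nu}(kN_j)|\le\frac1j\qquad(i\le j,\ k\in\mathbb Z,\ 1\le|k|\le j).\tag{9}
$$
Divide $\mathbb T^j$ into $j^j$ cubes of side $1/j$. Under $N\mapsto(Nr_1,\dots,Nr_j)$, some cube has a preimage in $[0,R]$ of measure at least $R/j^j$. Translate this preimage by minus one of its points. The result is a subset of $[-R,R]$ of the same measure on which the first condition holds.

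By Wiener's theorem and Chebyshev's inequality, the second condition fails only on a subset of $[-R,R]$ of measure $o(R)$. For large $R$, some $N$ with $|N|\ge j$ therefore satisfies both conditions. They are invariant under $N\mapsto-N$, which proves (9).

Both expressions in the lemma are linear in $f$, with operator norms bounded uniformly in $j$. So we may assume $|f|\le1$. For $g\ge0$ on $\mathbb T$ and $N\ge1$,
$$
\int_0^Tg(N(t-r))\,dt\le(T+1)\int_{\mathbb T}g.\tag{10}
$$
It follows that $\int_0^T|\chi^j(t-r_i)-\chi^j(t)|^2dt\le2(T+1)/j$ for $i\le j$. Since $\mu$ is finite, Jensen's inequality and dominated convergence give the first limit.

For the second limit, fix $k_0$ and write $1_{I_j}-|I_j|=S_j+\rho_j$, where $S_j$ is the Fourier sum over $1\le|k|\le k_0$. The $k$-th Fourier coefficient has modulus at most $1/(\pi|k|)$, so $\int_{\mathbb T}|\rho_j|^2\le1/k_0$.

By (9) and density, $\widehat{g\nu}(kN_j)\to0$ for every $g\in L^1(\nu)$ and every integer $k\ne0$. Taking $g=f(t,\omega,\cdot)$ shows that the contribution of $S_j$ tends to zero boundedly and pointwise. By (10), the contribution of $\rho_j$ has squared norm at most $(T+1)\nu([0,d])^2/k_0$. Let $j\to\infty$ and then $k_0\to\infty$. ∎

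### The limiting system

Fix $v^0=\bar u$ and $v^1,\dots,v^K\in\mathcal U$, and write $a^i=a^{v^i}$, $c^i=c^{v^i}$. Let $\Sigma$ be the set of probability vectors $\alpha=(\alpha_0,\dots,\alpha_K)$. Take $B=(B^0,\dots,B^K)$, with each $B^i$ of dimension $m$, and put
$$
c^\alpha=\sum_i\alpha_ic^i,\qquad M^i=\alpha_iW+\sqrt{\alpha_i}\,B^i-\alpha_i\sum_k\sqrt{\alpha_k}\,B^k.\tag{11}
$$
Computing covariances shows that the $M^i$ are independent Brownian motions with variance rates $\alpha_i$. Their sum is $W$. Define
$$
\begin{aligned}
X^\alpha&=x_0+\sum_{i=0}^K\Big[\alpha_i\int_0^\cdot b(t,X^\alpha,a^i,c^\alpha)\,dt+\int_0^\cdot\sigma(t,X^\alpha,a^i,c^\alpha)\,dM^i\Big],\\
\mathcal J(\alpha)&=E\Big[h(X^\alpha)+\sum_{i=0}^K\alpha_i\int_0^Tl(t,X^\alpha,a^i,c^\alpha)\,dt\Big].
\end{aligned}\tag{12}
$$
Splitting the noise in this way is the martingale-measure relaxation of [17]. Note that the non-atomic delay is averaged inside the coefficients, whereas the atomic delay is averaged outside them.

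**Proposition 6.** *There are controls $u^{j,\alpha}\in\mathcal U$ such that each map $\alpha\mapsto J(u^{j,\alpha})$ is continuous, and $J(u^{j,\alpha})\to\mathcal J(\alpha)$ uniformly on $\Sigma$.*

*Proof.* By (A), (S) and Vitali's theorem, $J(u)$ depends continuously on $(a^u,c^u)\in\mathbb H^2$. Under (M2), take $u^{j,\alpha}=\sum\alpha_iv^i$. Its cost is exactly $\mathcal J(\alpha)$, because $\sum M^i=W$.

Now assume (M1). Partition $[0,1)$ into consecutive half-open intervals $I_i(\alpha)$ of lengths $\alpha_i$, and set
$$
u^{j,\alpha}(t)=\sum_i1_{I_i(\alpha)}(N_jt\bmod1)\,v^i(t).
$$
For fixed $j$, continuity of the cost in $\alpha$ follows by dominated convergence in (1).

It suffices to prove that $J(u^{j,\alpha^j})\to\mathcal J(\alpha)$ whenever $\alpha^j\to\alpha$, along any subsequence of indices. On the compact set $\Sigma$, this property implies that $\mathcal J$ is continuous and that the convergence is uniform. Write $u^j=u^{j,\alpha^j}=\sum_i\chi_i^jv^i$.

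*Step 1: the delayed controls.* We have
$$
\phi(t,r,u^j(t-r))=\sum_i\chi^j_i(t-r)\,\phi(t,r,v^i(t-r)).
$$
So $a^{u^j}$ and $c^{u^j}$ are dominated by a fixed element of $\mathbb H^2$, and Lemma 5 gives
$$
a^{u^j}-\sum_i\chi_i^ja^i\to0,\qquad c^{u^j}\to c^\alpha\qquad\text{in }\mathbb H^2.\tag{13}
$$

*Step 2: the noise.* Put $M_j=(\int_0^\cdot\chi^j_i\,dW)_{i=0}^K$ and $M=(M^i)_{i=0}^K$. The functions $\chi_i^j$ converge weak-$*$ to $\alpha_i$, and their primitives converge uniformly. The Gaussian processes $M_j$ are tight, their suprema have uniformly bounded moments, and their covariances converge to that of $M$. Since $W$ is the sum of the components, $(W,M_j)\to(W,M)$ in law.

The first marginal is fixed, so the convergence is stable [18]. Precisely,
$$
E\,\Theta(W,M_j)\to E\,\Theta(W,M)\tag{14}
$$
whenever $\Theta(w,z)$ is measurable in $w$, continuous in $z$, and bounded in modulus by $\Theta^*(w)+C\|z\|^2$ with $\Theta^*$ integrable.

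To check this, truncate $\Theta$ using uniform integrability, and restrict $z$ to a compact set $\mathcal K$ using tightness. Lusin's theorem for $w\mapsto\Theta(w,\cdot)\in C(\mathcal K)$ makes $\Theta$ jointly continuous on a compact set whose probability is uniformly close to one. Tietze's extension theorem then reduces (14) to convergence in law.

*Step 3: an approximate solution.* Fix $\epsilon\in(0,1)$. Constants $C$ below do not depend on $\epsilon$ or $j$. The integrands in (12) are adapted to the augmented filtration of $M$. Approximate them within $\epsilon$ in $\mathbb H^2$ by processes $\beta^i(t,M)$ and $\gamma^i(t,M)$, where each $\beta^i,\gamma^i$ is a finite sum
$$
\sum_kg_k(z(\cdot\wedge t_k))\,1_{(t_k,t_{k+1}]}(t)
$$
with bounded continuous $g_k$. Define
$$
F(z)=x_0+\sum_i\Big[\alpha_i\int_0^\cdot\beta^i(t,z)\,dt+\int_0^\cdot\gamma^i(t,z)\,dz^i(t)\Big].
$$
The last integral is a finite sum. Hence $F$ is continuous and non-anticipative, and has linear growth. Moreover $\|F(M)-X^\alpha\|_{\mathbb S^2}\le C\epsilon$.

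Put $Z^j=F(M_j)$. Up to a term tending uniformly to zero,
$$
Z^j=x_0+\sum_i\int_0^\cdot\chi_i^j\big[\beta^i(t,M_j)\,dt+\gamma^i(t,M_j)\,dW\big].\tag{15}
$$
By (14) and the Lipschitz condition,
$$
\lim_j\|b(\cdot,Z^j,a^i,c^\alpha)-\beta^i(\cdot,M_j)\|_{\mathbb H^2}=\|b(\cdot,F(M),a^i,c^\alpha)-\beta^i(\cdot,M)\|_{\mathbb H^2}\le C\epsilon.\tag{16}
$$
The same holds for $\sigma$ and $\gamma^i$. Next,
$$
\chi^j_i\big[\varphi(t,Z^j,a^{u^j},c^{u^j})-\varphi(t,Z^j,a^i,c^\alpha)\big]\to0\tag{17}
$$
in $L^2$ for $\varphi=b,\sigma$, and in $L^1$ for $\varphi=l$. Indeed, if $Z^j$ is replaced by $x$, then (13) and joint continuity show that the supremum over $x$ in any compact set tends to zero in measure. The $Z^j$ are tight, so (17) holds in measure. The growth bounds give the required uniform integrability.

By (15)–(17), $Z^j$ solves the equation of $X^{u^j}$ up to an error of $\mathbb S^2$-norm at most $C\epsilon+o(1)$. So (S) gives $\limsup_j\|X^{u^j}-Z^j\|_{\mathbb S^2}\le C\epsilon$.

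*Step 4: the cost.* By (A) and (17), up to an error of at most $C\epsilon+o(1)$,
$$
J(u^j)=E\,h(Z^j)+\sum_i\int_0^T\chi_i^j(t)\,E\,l(t,Z^j,a^i,c^\alpha)\,dt.
$$
By (14), these expectations converge to those with $F(M)$ in place of $Z^j$. For $l$ this holds for a.e. $t$, and then in $L^1(0,T)$ by domination. Weak-$*$ convergence replaces $\chi_i^j$ by $\alpha_i$ in the limit. Finally, replacing $F(M)$ by $X^\alpha$ changes the result by at most $C\epsilon$. Since $\epsilon$ was arbitrary, $J(u^j)\to\mathcal J(\alpha)$. ∎

## 5. Expansion of the limiting cost

**Proposition 7.** *In either case, let $v^1,\dots,v^K\in\mathcal V$ and put $\varepsilon=1-\alpha_0$. For every $\lambda$, as $\varepsilon\downarrow0$,*
$$
\lambda\cdot(\mathcal J(\alpha)-J(\bar u))=\sum_{i\ge1}\alpha_iD_\lambda(v^i)+o(\varepsilon).
$$

*Proof.* By compactness, it suffices to consider a sequence with $\varepsilon\to0$ and $\alpha_i/\varepsilon\to\theta_i$ for $i\ge1$, and to prove the claim along a subsequence. Write $\delta^i=\delta^{v^i}$, $\Delta=X^\alpha-\bar X$ and $z=c^\alpha-\bar c$. With $c^*=\sum_i|c^i-\bar c|$, we have $|z|\le\varepsilon c^*$.

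In Case I, put $\rho=\varepsilon$, $k=2$, and
$$
G=\sum_{i\ge1}\theta_i\Big[\int_0^\cdot\big(\delta^ib+b_c(c^i-\bar c)\big)dt+\int_0^\cdot\sigma_c(c^i-\bar c)\,dW\Big].
$$
In Case II, put $\rho=\sqrt\varepsilon$, $k=4$, and
$$
G=\sum_{i\ge1}\sqrt{\theta_i}\int_0^\cdot\delta^i\sigma\,dB^i.
$$
In both cases, let $Y=\mathcal SG\in\mathbb S^k$.

*Step 1: $\Delta/\rho\to Y$ in $\mathbb S^k$.* Put $\hat X=\bar X+\rho Y$. For $\varphi=b,\sigma$ and $i\ge1$,
$$
\begin{aligned}
\varphi(t,\hat X,\bar a,c^\alpha)&=\varphi(t,\bar X,\bar a,\bar c)+\rho\varphi_xY+\varphi_cz+R_\varphi(\rho Y,z),\\
\varphi(t,\hat X,a^i,c^\alpha)&=\varphi(t,\hat X,\bar a,c^\alpha)+\delta^i\varphi+R^i_\varphi,
\end{aligned}
$$
where the second line defines $R^i_\varphi$. Both remainders are bounded by $C\rho(\|Y\|_t+c^*)$.

By (D1) and dominated convergence, $R_\varphi(\rho Y,z)=o(\rho)$ in $\mathbb H^k$. The remainders $R^i_\varphi$ are integrated against $\alpha_i\,dt$ or $dM^i$, so they contribute $O(\rho\sqrt\varepsilon)$ in $\mathbb S^k$. Using $\sum\alpha_i=1$ and $\sum M^i=W$, we find that $\hat X$ solves (12) up to the error
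$$
\int_0^\cdot b_cz\,dt+\int_0^\cdot\sigma_cz\,dW+\sum_{i\ge1}\Big[\alpha_i\int_0^\cdot\delta^ib\,dt+\int_0^\cdot\delta^i\sigma\,dM^i\Big]-\rho G+o(\rho).
$$

In Case I, this error is $o(\rho)$ because $\delta^i\sigma=0$. In Case II, the integrals other than those against $dM^i$ are $O(\varepsilon)$. By (11), $M^i/\sqrt\varepsilon-\sqrt{\theta_i}B^i$ is a Brownian motion whose variance rate tends to zero. So the error is again $o(\rho)$. Now (S) proves the claim.

*Step 2: an exact identity.* The drift and the $dW$-coefficient of $\Delta$ are
$$
\sum_{i\ge0}\alpha_i\varphi(t,X^\alpha,a^i,c^\alpha)-\varphi(t,\bar X,\bar a,\bar c),
$$
with $\varphi=b$ and $\varphi=\sigma$ respectively. Substitute $\lambda\cdot l=H-p\cdot b-q\cdot\sigma$ in the cost, and apply (8) to $\Delta$. This gives
$$
\begin{aligned}
\lambda\cdot(\mathcal J(\alpha)-J(\bar u))={}&E\Big[\lambda\cdot R_h(\Delta)+\int_0^TR_H(\Delta,z)\,dt\Big]\\
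&+\sum_{i\ge1}\alpha_iE\int_0^T\big[H(t,X^\alpha,a^i,c^\alpha)-H(t,X^\alpha,\bar a,c^\alpha)+H_c(c^i-\bar c)\big]dt.
\end{aligned}\tag{18}
$$
By (A) and Step 1, the second line equals
$$
\sum_{i\ge1}\alpha_iE\int_0^T[\delta^iH+H_c(c^i-\bar c)]\,dt+o(\varepsilon).
$$

*Step 3: the remainder.* Pass to a subsequence along which $\Delta/\rho\to Y$ almost surely in $\mathcal C$, and the supremum $Y^*$ of $\|\Delta/\rho\|$ is in $L^k$. In Case I we use (A). In Case II we use (A) for the increment in $c$, and the quadratic bound in (D2) for the increment in $x$. In both cases,
$$
\varepsilon^{-1}|R_H(\Delta,z)|\le C\big(\kappa+|p|+|q|+\|\bar X\|+|\bar a|+|\bar c|+Y^*+c^*\big)\big((Y^*)^{k/2}+c^*\big).
$$
Both factors are square integrable. An analogous bound holds for $R_h$, so dominated convergence applies.

In Case I, (D1) shows that the first expectation in (18) is $o(\varepsilon)$. In Case II, (D2) and Lemma 4 show that this expectation, divided by $\varepsilon$, tends to
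$$
\tfrac12E\,Q(Y,Y)=\tfrac12\sum_{i\ge1}\theta_i\,E\int_0^T\operatorname{tr}\big((\delta^i\sigma)^\top P\,\delta^i\sigma\big)dt.
$$
Together with Step 2, this proves the proposition. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* We use the classical separation and fixed-point argument, as in [19]. Since $D_\lambda(v)$ is linear in $\lambda$, we can write $D_\lambda(v)=\lambda\cdot D(v)$. Consider the convex sets
$$
\mathcal D=\operatorname{conv}\{D(v):v\in\mathcal V\},\qquad \mathcal E=\{(y_0,y'):y_0<0,\ J'(\bar u)+y'\in\mathcal Z\}.
$$
We have $0=D(\bar u)\in\mathcal D$ and $0\in\overline{\mathcal E}$. Also $\varepsilon\mathcal E\subset\mathcal E$ for $0<\varepsilon\le1$.

Suppose that $0$ is interior to $\mathcal D-\mathcal E$. Then a simplex with vertices in $\mathcal D-\mathcal E$ contains a ball $\{|y|\le R\}$ with $R>0$. Its vertices involve finitely many controls $v^1,\dots,v^K\in\mathcal V$. Barycentric coordinates give probability vectors $\theta(y)$ and points $e(y)\in\mathcal E$, continuous on the ball, such that
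$$
\sum_{i\ge1}\theta_i(y)D(v^i)-e(y)=y.
$$
Put $\alpha(y)=(1-\varepsilon,\varepsilon\theta(y))$ and
$$
\Psi(y)=\varepsilon^{-1}\big(J(u^{j,\alpha(y)})-J(\bar u)\big)-e(y).
$$
Choose $\varepsilon$ small by Proposition 7, and then $j$ large by Proposition 6, so that $|y-\Psi(y)|\le R$ on the ball. The map $y\mapsto y-\Psi(y)$ is continuous, so Brouwer's theorem gives a point with $\Psi(y)=0$. At that point,
$$
J(u^{j,\alpha(y)})-J(\bar u)=\varepsilon e(y)\in\mathcal E.
$$
This control is feasible and has strictly smaller cost than $\bar u$, a contradiction.

Hence some $\lambda\ne0$ satisfies $\inf_{y\in\mathcal D}\lambda\cdot y\ge\sup_{y\in\mathcal E}\lambda\cdot y$. Both sides are zero, because $0\in\mathcal D\cap\overline{\mathcal E}$. This gives (6) and the sign conditions on $\lambda$. ∎

*Proof of Corollary 2.* Fix $R$ and a progressive set $S\subset\{|\bar u|\le R\}$. On $S$ we have $|\psi|\le C_R$. List the distinct atoms as $r_1,r_2,\dots$, and fix $k$. Partition $[0,T]$ into intervals $I$ shorter than every distance between the first $k$ atoms.

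Let $v^I=w$ on $S_I=S\cap(I\times\Omega)$, and $v^I=\bar u$ elsewhere. The changes in $a$ and $c$ are bounded, so $v^I\in\mathcal V$ under either hypothesis. Moreover,
$$
a^{v^I}(t)-\bar a(t)=\sum_iz_i^I(t),\qquad z_i^I(t)=\mu\{r_i\}1_{S_I}(t-r_i)\psi(t-r_i,r_i).
$$
At most one of the first $k$ terms is nonzero.

Under hypothesis 1, take $k$ to be the number of atoms. Then $\mathcal H(t,a^{v^I})=\sum_i\mathcal H(t,\bar a+z^I_i)$.

Under hypothesis 2, $\mathcal H(t,\cdot)$ has an integrable Lipschitz constant $\Lambda(t)$ on the ball of radius $C_R\,\mu([0,d])$ about $\bar a(t)$. The same identity then holds up to an error of at most $2\Lambda\sum_{i>k}|z_i^I|$. Summed over $I$ and integrated, this error is at most
$$
2C_R\sum_{i>k}\mu\{r_i\}\;E\int_0^T\Lambda\,dt,
$$
which tends to zero as $k\to\infty$.

Now sum (6) over the controls $v^I$, and shift time by Fubini's theorem. We find that the bracket in (7) has a nonnegative integral over $S$. Since $S$ and $R$ are arbitrary, (7) follows. ∎

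## 7. Dependence on the maximum of the path

At a path with a unique maximizer $\tau$ in $[s,t]$, the functional $x\mapsto\max_{[s,t]}x$ has Gâteaux derivative $y\mapsto y(\tau)$. The next result shows that nondegenerate components have this property.

**Proposition 8.** *Let $dZ=\beta\,dt+\gamma\,dW$ be real valued. Suppose that $|\beta|+|\gamma|+1/|\gamma|$ is almost surely essentially bounded on $[0,T]$. Then, for $s<t$ and every $\mathcal F_s$-measurable $\xi$, we have $\mathbb P(\max_{[s,t]}Z=\xi)=0$. In particular, on each fixed interval $Z$ almost surely has a unique maximizer.*

*Proof.* Replace $(\beta,\gamma)$ by $(0,e_1)$ at the times when the sum exceeds $R$. This changes $Z$ only on an event whose probability tends to zero as $R\to\infty$. So we may assume a deterministic bound.

For small $\tau>0$, put $z=Z(t-\tau)-\xi$. Itô's isometry and Burkholder's inequality give
$$
E_{t-\tau}(Z(t)-\xi)^2\ge C^{-1}(z^2+\tau),\qquad E_{t-\tau}(Z(t)-\xi)^4\le C(z^2+\tau)^2.
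$$
By Cauchy–Schwarz, $\mathbb P(Z(t)\ne\xi\mid\mathcal F_{t-\tau})\ge C^{-3}$. Letting $\tau\downarrow0$, Lévy's zero–one law gives $Z(t)\ne\xi$ almost surely.

Let $\varsigma$ be the first time from $s$ onward at which $Z\ge\xi$. On $\{\varsigma<t\}$, the process $Z$ exceeds $\xi$ at times arbitrarily soon after $\varsigma$. This follows from the law of the iterated logarithm for the time-changed martingale part. So, up to a null set, $\max_{[s,t]}Z=\xi$ forces $\varsigma=t$ and $Z(t)=\xi$. This proves the first claim.

Two maximizers on $[s,t]$ would give $\max_{[r,t]}Z=\max_{[s,r]}Z$ for some rational $r\in(s,t)$. By the first claim, this is a null event. ∎

Taking $\xi$ constant also rules out ties with the initial history. Consequently (D1) holds when $b,\sigma,l,h$ are $C^1$ functions of $c$, of finitely many linear functionals of the path, and of finitely many maxima or minima over deterministic windows. The components of $\bar X$ whose extrema occur must satisfy the hypothesis of Proposition 8.

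For the terminal cost, no such hypothesis is needed. Let $h^\circ(x;y)$ be Clarke's directional derivative, and let $\partial h(x)=\{\zeta\in\mathcal C^*:\zeta\le h^\circ(x;\cdot)\}$ be the generalized gradient [20].

**Theorem 9.** *Consider the unconstrained problem under (A) and either (M1) or (M2). Let $\bar u$ be optimal, and assume (D1) for $b,\sigma,l$ only. Then there is a random measure $\zeta$, with $\zeta\in\partial h(\bar X)$ almost surely, such that Case I of Theorem 1 and Corollary 2 holds with $\lambda=1$ and $h_x$ replaced by $\zeta$.*

*Proof.* For $v\in\mathcal V$, let $Y^v$ be the process $Y$ in Case I of Proposition 7, with $K=1$ and $v^1=v$. Let $D^0(v)$ be the value of $D_1(v)$ computed with $h=0$. The functional $\mathcal N(Z)=E\,h^\circ(\bar X;Z)$ is sublinear and continuous on $L^2(\Omega;\mathcal C)$.

Proposition 6 and optimality give $\mathcal J(\alpha)\ge J(\bar u)$. Apply Proposition 7 to the running cost. For the terminal cost, use Step 1 of its proof and Fatou's lemma. For every finite convex combination, we obtain
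$$
\sum_i\theta_iD^0(v^i)+\mathcal N\Big(\sum_i\theta_iY^{v^i}\Big)\ge0.
$$

The Mazur–Orlicz theorem says that a sublinear functional that is nonnegative on a convex set has a linear minorant that is nonnegative there. Apply it to $(s,Z)\mapsto s+\mathcal N(Z)$ and the convex hull of the pairs $(D^0(v),Y^v)$. This gives a linear $\Lambda\le\mathcal N$ with $D^0(v)+\Lambda(Y^v)\ge0$ for all $v\in\mathcal V$.

Every continuous linear functional on $L^2(\Omega;\mathcal C)$ has the form $\Lambda(Z)=E[\zeta Z]$, with $\zeta$ weak-$*$ measurable and $\|\zeta\|\in L^2$. Testing $\Lambda\le\mathcal N$ on $1_Ay$, with $y$ in a countable dense subset of $\mathcal C$, shows that $\zeta\in\partial h(\bar X)$ almost surely.

Finally, apply Proposition 7 with the linear terminal cost $x\mapsto\zeta x$. It identifies $D^0(v)+E[\zeta Y^v]$ with $D_1(v)$ computed for $h_x=\zeta$. This proves (6), and the proof of Corollary 2 is unchanged. ∎

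For example, take $n=1$, $d\le T$ and $h(x)=\bar h(\max_{[T-d,T]}x)$, where $\bar h\in C^1$ has a derivative of linear growth. This is the cost excluded in [1]. By Clarke's chain rule, $\zeta$ is $\bar h'(\max_{[T-d,T]}\bar X)$ times a random probability measure on the set of maximizers.

## 8. Two examples

In both examples, $U=\{0,1\}$, $T=2$, $d=1$, $\eta=0$, $x_0=0$, and there are no constraints.

**Example 1: (6) is strictly stronger than (7).** Let $a^u(t)=(u(t),u(t-1))$, and consider
$$
dX=1_{[1,2]}(t)\,(u(t)-u(t-1))\,dW,\qquad J(u)=E\Big[2X(2)^2-\int_0^2u\,dt\Big].
$$
This problem belongs to the model of [7]. At $\bar u=0$ we have $p=q=0$, $P=4$, and
$$
\mathcal H(t,a)=2\cdot1_{[1,2]}(t)(a_1-a_2)^2-a_1.
$$
The left side of (7) is $2w^2-w$, which is nonnegative on $U$. In fact, every control supported in a fixed interval of length less than one has $J(u)=E\int_0^2u\,dt\ge J(0)$. So no spike variation can show that $\bar u$ is not optimal. Condition (6) does show this, since $D_1(v)=-2$ for $v\equiv1$.

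**Example 2: the two parts of the delay must be treated differently.** Let $c^u(t)=\int_{t-1}^tu(s)\,ds$, and consider
$$
dX_1=1_{[0,1]}(t)\,c^u\,dW,\qquad dX_2=c^u\,dt,\qquad J(u)=E[X_2(2)^2-X_1(2)^2].
$$
For $t\le1$ we have $0\le c^u(t)\le\int_0^1u\,ds\le X_2(2)$. Hence $J\ge0$, and $\bar u=0$ is optimal. Here $p=q=0$ and $P=\operatorname{diag}(-2,2)$.

Suppose the distributed delay were treated like an atom, by inserting the full increment of $\sigma$ into Peng's term. For $v\equiv1$, condition (6) would then read $-\int_0^1t^2dt\ge0$, which is false.

Conversely, atoms cannot be linearized. For the cost $E\int_0^2(2u^2-u)\,dt$, the control $0$ is optimal, but the derivative of the Hamiltonian at $0$ is $-1$.
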